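\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Lap}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Redundancy with positive spectrum]{Variable-scale redundancy for
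dynamical frames generated by operators with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{T^ng\}_{n\ge0}$ be a frame for an infinite-dimensional Hilbert space,
where $T$ is any bounded operator with spectrum in $(0,\infty)$. From the
inner function of $T$ we construct an explicit time scale $\ell$, with
$\sqrt N\lesssim\ell(N)\le N$, and an explicit set of active times. For
sampling times $(s_k)$ that do not cluster on this scale, we prove that
$\{T^{s_k}g\}$ is a frame exactly when the samples have uniformly positive
density, on the scale $\ell$, around all large active times. This extends the
Kummer-thickness theorem of Krishtal and Mashreghi from a single singular
atom to every operator in the class, and it admits unbounded numbers of
samples in unit intervals. Every scale $N^\beta$ with $1/2\le\beta\le1$
occurs. For Carleson frames we obtain a criterion that does not presuppose a
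natural density. The proof rests on a weighted Bernstein inequality with
absolute constants for spaces of real exponentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space $\mathcal H$. The orbit of
$g\in\mathcal H$ is a \emph{dynamical frame} if
\[
 \sum_{n\ge0}|\ip h{T^ng}|^2\asymp\norm h^2,\qquad h\in\mathcal H.
\]
When $\sigma(T)\subset(0,\infty)$, the principal logarithm defines
$T^s=\exp(s\Log T)$. The redundancy problem asks for which times $s_k\ge0$
the family $\{T^{s_k}g\}$ is again a frame.

The problem was first studied for the diagonal, or Carleson, frames
of \cite{ACMT17}. There it suffices to keep an arithmetic progression
\cite{CHPS24}, or one time in each block of a fixed length
\cite{KMi26,CHS26}. For block diagonal Carleson frames and times that possess
a natural density, the frame property holds exactly when this density is
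positive and finite \cite[Theorem~1.3]{BDC26}. For a general operator with
positive spectrum, separated times of positive lower uniform density are
sufficient \cite{KMM26}. The work closest to ours is that of Krishtal and
Mashreghi \cite{KM26} on the compressed shift of a singular inner function
with one atom. Assuming boundedly many samples in each unit interval, they
show that a frame is obtained if and only if the times are
\emph{Kummer-thick}. This amounts to the existence of $C,c>0$ with
\begin{equation}\label{eq:kummer}
 \#\{k:s_k\in[N,N+C\sqrt N]\}\ge c\sqrt N\qquad\text{for all large }N.
\end{equation}
Their proof uses a differential equation that is specific to the atom.

We give one criterion for all dynamical frames with positive spectrum. In
infinite dimension, each of them is similar to the orbit of
$k_0=P_{K_\theta}1$ under $T=P_{K_\theta}M_z|_{K_\theta}$, where
$K_\theta=H^2\ominus\theta H^2$ and
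\begin{equation}\label{eq:theta}
 \theta(z)=\exp\Bigl(-a\frac{1+z}{1-z}\Bigr)
 \prod_j\frac{e^{-\lambda_j}-z}{1-e^{-\lambda_j}z};
\end{equation}
see Section~\ref{sec:other}. Here $a\ge0$, $\lambda_1\ge\lambda_2\ge\dots>0$,
and $\sum_j\lambda_j<\infty$. The product is allowed to be finite or empty
only if $a>0$. No separation of the zeros and no bound on their
multiplicities is imposed. Put
\begin{equation}\label{eq:scale}
 \Phi(r)=2ar^2+\sum_j\frac{2\lambda_jr^2}{1+\lambda_j^2r^2},\qquad
 \tau(r)=r+\Phi(r),\qquad \ell=\tau^{-1}.
\end{equation}
The inverse function $\ell$ is the \emph{local scale}. We call a time $s>0$
\emph{active} if $\Phi'(\ell(s))\ge1$, and we use the windows
\[
 W(s,L)=\Bigl\{t>0:\Bigl|\int_s^t\frac{\dd u}{\ell(u)}\Bigr|\le L\Bigr\}.
\]
A locally finite multisequence $\mathsf S=(s_k)_{k\in I}\subset[0,\infty)$ is
\emph{$\theta$-thick} if, for some $L,\eta>0$,
\begin{equation}\label{eq:thick}
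 \#\{k:s_k\in W(s,L)\}\ge\eta\,\ell(s)
 \qquad\text{for all large active }s.
\end{equation}
It is \emph{diffuse} if
\begin{equation}\label{eq:diffuse}
 \lim_{\eps\downarrow0}\ \limsup_{s\to\infty}
 \frac{\#\{k:s_k\in[s,s+\eps\ell(s)]\}}{\ell(s)}=0.
\end{equation}
Since $\ell(s)\to\infty$, bounded multiplicity in unit intervals implies
\eqref{eq:diffuse}. Theorem~\ref{thm:main} asserts that, for diffuse
$\mathsf S$,
\[
 \{T^{s_k}k_0:k\in I\}\text{ is a frame for }K_\theta
 \quad\Longleftrightarrow\quad \mathsf S\text{ is $\theta$-thick}.
\]

For $a>0$, condition \eqref{eq:thick} reduces to \eqref{eq:kummer}, whatever
the zeros are. Thus \cite[Theorem~7.1]{KM26} is the case of an empty product
and bounded multiplicity. Our hypothesis on the times is weaker even for the
atom: it admits multiplicities of order $N^\beta$ near time $N$ for every
$\beta<1/2$, whereas the criterion fails for multiplicities of order $\sqrt N$
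(Example~\ref{ex:sharp}). For $a=0$ and $\lambda_j\asymp j^{-p}$, the exact
scale is $N^{p/(p+1)}$. For Carleson frames, only the times comparable to
some $1/\lambda_j$ matter.

Our approach is to regard $s\mapsto\ip f{T^sk_0}$ as an element of a
translation-invariant subspace $\M$ of $L^2(0,\infty)$ and to prove
\[
 \norm{\ell^nF^{(n)}}\le C\,4^nn!\,\norm F,\qquad F\in\M,
\]
with an absolute constant $C$. When $a=0$, the space $\M$ is a M\"untz space
in exponential coordinates; related Markov and Remez inequalities are proved
in \cite{BEZ94,BE97}. We pass from derivative bounds to a lower estimate by
Kovrijkine's method of good and bad intervals \cite{Kov01}, which was used
with a variable scale in \cite{MPS20}. Weak limits of translates are a device
of Beurling; see \cite{OC98} for sampling measures in the Paley--Wiener space.
As in \cite{KM26,KMM26}, a compact remainder is removed by Peetre's lemma and
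a uniqueness theorem.

Section~2 introduces $\M$, and Section~3 describes the geometry of the local
scale. Section~4 contains the Bernstein estimates, and Section~5 constructs
localized functions. The sampling theorem for $\M$ is proved in Section~6.
Sections~7 and~8 carry it over to model operators and to general generators.

\section{The continuous-time exponential model}

We begin with a half-plane counterpart of $K_\theta$. Its identification with
$K_\theta$ will be a consequence of the sampling theorem.

Let $\C_\pm=\{\pm\Re z>0\}$. The norms of $H^2(\C_\pm)$ are normalized so that
the Laplace transform $\Lap:L^2(0,\infty)\to H^2(\C_+)$ is unitary. Define
\[
 \Theta(z)=e^{-2a/z}\prod_j\frac{z-\lambda_j}{z+\lambda_j},\qquad
 \M=\Lap^{-1}\bigl(H^2(\C_+)\ominus\Theta H^2(\C_+)\bigr).
\]
In terms of the finite measure
$\mu=2a\delta_0+2\sum_j\lambda_j\delta_{\lambda_j}$,
\begin{equation}\label{eq:mu}
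 \Phi(r)=\int\frac{r^2\dd\mu(\lambda)}{1+\lambda^2r^2},\qquad
 \Phi'(r)=\int\frac{2r\dd\mu(\lambda)}{(1+\lambda^2r^2)^2},\qquad
 \frac{\Theta'(z)}{\Theta(z)}=\int\frac{\dd\mu(\lambda)}{z^2-\lambda^2}.
\end{equation}

We need the following standard facts about model spaces \cite{Nik02}. The
space $\M$ is invariant under left translations and, since $\Theta$ is real
on $\R$, under complex conjugation. For $F\in\M$, the boundary function
$G=\Lap F/\Theta$ lies in $H^2(\C_-)$ and $\norm G=\norm F$. The product
$\Theta G$ continues $\Lap F$ holomorphically to the complement of
$\{0\}\cup\{-\lambda_j\}$ in the Riemann sphere, with value $0$ at infinity.
Hence $F$ is entire, and
\begin{equation}\label{eq:inversion}
 F(s)=\frac1{2\pi i}\oint e^{zs}\Lap F(z)\dd z
\end{equation}
over any large circle. The generator $DF=F'$ of the translations is bounded
on $\M$, and $\sigma(D)\subset(-\infty,0]$ by the Liv\v sic--Moeller theorem.
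Finally, $G^*(\xi)=\sup_{x>0}|G(-x+i\xi)|$ satisfies the maximal inequality
$\norm{G^*}_{L^2(\R)}\le C\norm F$ with an absolute constant \cite{Gar07}.

\begin{lemma}\label{lem:modulus}
If $z=-x+i\xi$ and $x>0$, then
\[
 x\int\frac{\dd\mu(\lambda)}{\lambda^2+|z|^2}
 \le\log|\Theta(z)|=-\log|\Theta(-z)|
 \le x\int\frac{\dd\mu(\lambda)}{|\lambda^2-z^2|}.
\]
The same is true of a subproduct of $\Theta$ and the corresponding part of
$\mu$.
\end{lemma}

\begin{proof}
The exponential factor gives equality. If
$y=\log|(z-\lambda)/(z+\lambda)|$, then
$\tanh y=2x\lambda/(\lambda^2+|z|^2)$ and
$\sinh y=2x\lambda/|\lambda^2-z^2|$. Now use $\tanh y\le y\le\sinh y$.
\end{proof}

The class of these spaces is stable under \emph{rescaling}. For $r>0$, the map
$F\mapsto\sqrt rF(r\,\cdot)$ takes $\M$ unitarily onto the space with
parameters $ra$ and $r\lambda_j$. It replaces $\Phi$, $\ell$, and $G^*$ by
$\Phi(r\,\cdot)/r$, $\ell(r\,\cdot)/r$, and $G^*(\cdot/r)/\sqrt r$, and it
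respects windows and active times. Therefore an estimate at the time $\tau(r)$
whose constants do not depend on $\mu$ needs to be proved only for $r=1$.

\section{Thickness and the geometry of the local scale}

The windows $W(s,L)$ are the balls of a metric. We record its basic
properties and show that $\Phi'$ decays exponentially away from the active
times.

Set $\rho(s)=\int_1^s\dd u/\ell(u)$, $d(s,t)=|\rho(s)-\rho(t)|$, and
$\kappa(s)=\Phi'(\ell(s))$. We have $0<\ell'<1$ and $\ell(s)\le s$. Hence
$\rho$ maps $(0,\infty)$ onto $\R$, and
\begin{equation}\label{eq:slow}
 e^{-L}\le\frac{\ell(t)}{\ell(s)}\le e^L,\qquad
 e^{-L}\le\frac ts\le e^L,\qquad t\in W(s,L).
\end{equation}
In particular, $|W(s,L)|\asymp\ell(s)$ for fixed $L$. In the variable
$r=\ell(s)$,
\begin{equation}\label{eq:drho}
 \dd\rho=(1+\Phi'(r))\frac{\dd r}r.
\end{equation}
It follows from \eqref{eq:mu} that
\begin{equation}\label{eq:doubling}
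 u\,\Phi'(1)\le\Phi'(u)\le u^{-3}\Phi'(1),\qquad 0<u\le1,
\end{equation}
and that $4ar\le\Phi'(r)\le2\norm\mu r$ and $\Phi'(1/\lambda_j)\ge1$. So the
closed set $\A=\{\kappa\ge1\}$ of active times is unbounded, is bounded away
from $0$, and contains every $\tau(1/\lambda_j)$.

\begin{lemma}\label{lem:gap}
For $Q\ge1$, let $\A_Q=\{\kappa\ge Q\}\cup\{\tau(1/\lambda_j)\}_j$, so that
$\A_1=\A$. Then
\[
 \min\{\kappa(s),Q\}\le8Q\exp\Bigl(-\frac{d(s,\A_Q)}{1+Q}\Bigr),\qquad s>0.
\]
In particular, $d(s,\A_Q)\le(1+Q)\log(8Q)$ for $s\in\A$.
\end{lemma}

\begin{proof}
We may assume that $\ell(s)=1$ and $d(s,\A_Q)>0$. Take $0<L<d(s,\A_Q)$ and put
$R=e^{L/(1+Q)}$. By \eqref{eq:drho}, $\ell(W(s,L))\supset[1/R,R]$. On this
interval $\Phi'<Q$ and $\mu$ has no mass. Comparing the integrands in
\eqref{eq:mu} separately for $\lambda<1/R$ and $\lambda>R$, we get
\[
 \Phi'(1)\le4R^{-1}\Phi'(R)+4R^{-3}\Phi'(1/R)\le8Q/R.\qedhere
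\]
\end{proof}

It costs nothing to treat general observation measures.

\begin{definition}
A locally finite positive Borel measure $\nu$ on $[0,\infty)$ is
\emph{$\theta$-thick} if there are $L,\eta>0$ such that
$\nu(W(s,L))\ge\eta\ell(s)$ for all large $s\in\A$. It is \emph{diffuse} if
\[
 \lim_{\eps\downarrow0}\limsup_{s\to\infty}
 \frac{\nu([s,s+\eps\ell(s)])}{\ell(s)}=0.
\]
\end{definition}

For $\nu=\sum_k\delta_{s_k}$, these are \eqref{eq:thick} and
\eqref{eq:diffuse}. A window is covered by boundedly many intervals
$[t,t+\eps\ell(t)]$, so a diffuse measure satisfies
\begin{equation}\label{eq:carleson}
 \nu(W(s,L))\le C_L\ell(s)\qquad\text{for each $L$ and all large }s.
\end{equation}

\section{Weighted Bernstein estimates}

We next show that functions in $\M$ are analytic on the scale $\ell$ and carry
little energy far from the active times. Both facts come from one contour
integral. In this section and the next, $C$ denotes absolute constants.

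Let $\gamma$ be the contour
\[
 z(\xi)=-x(\xi)+i\xi,\qquad x(\xi)=\tfrac12\max\{|\xi|-1,0\},\qquad\xi\in\R,
\]
and let $E(z)=e^{z\Phi(1)}\Theta(z)$. On $\gamma\setminus\{0\}$,
\begin{equation}\label{eq:on-gamma}
 |\lambda^2-z^2|\ge\lambda^2+\xi^2-x^2\ge\lambda^2+\min\{1,\xi^2\},
 \qquad |E(z)|\le1.
\end{equation}
The last bound follows from Lemma~\ref{lem:modulus} for $|\xi|>1$, and it is
an equality for $|\xi|\le1$. For $s>0$, we may deform the circle in
\eqref{eq:inversion} to $\gamma+\delta$ and let $\delta\downarrow0$, using
$L^2$ convergence on the vertical segment. This gives
\begin{equation}\label{eq:contour}
 F^{(n)}(\Phi(1)+t)=\frac1{2\pi i}\int_\gamma z^ne^{zt}E(z)G(z)\dd z,
 \qquad t>0,\ n\ge0.
\end{equation}

\begin{theorem}\label{thm:bernstein}
For $F\in\M$, $n\ge0$, and $s>0$,
\[
 \norm{\ell^nF^{(n)}}\le C\,4^nn!\,\norm F,\qquad
 \ell(s)|F(s)|^2\le C\norm F^2.
\]
\end{theorem}

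\begin{proof}
Let $n\ge1$. We estimate \eqref{eq:contour} in $L^2(1,\infty)$. By
Plancherel's theorem, the squared norm of the part over $[-i,i]$ is at most
$C\int_{-1}^1\xi^{2n}G^*(\xi)^2\dd\xi$. The part over the two rays is bounded
pointwise by
\[
 C\int_{|\xi|>1}e^{-x(\xi)(t-1)}\,(2|\xi|)^ne^{-x(\xi)}G^*(\xi)\dd\xi .
\]
The integral operator with kernel $e^{-xu}$ is bounded on $L^2(0,\infty)$.
Consequently,
\[
 r^{2n}\int_{\tau(r)}^\infty|F^{(n)}(s)|^2\dd s
 \le C4^n\int_\R|r\xi|^{2n}e^{-r|\xi|}G^*(\xi)^2\dd\xi
\]
for $r=1$, and then for every $r>0$ by rescaling. Integration against
$\dd r/r$ yields
\[
 \frac1{2n}\norm{\ell^nF^{(n)}}^2\le C4^n(2n-1)!\,\norm{G^*}^2.
\]
Since $(2n)!\le4^n(n!)^2$, the first assertion follows. For the second, apply
the elementary inequality
\begin{equation}\label{eq:sobolev}
 \sup_\Delta|F|^2\le\frac1{|\Delta|}\int_\Delta|F|^2+2\int_\Delta|FF'|
\end{equation}
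to the interval $\Delta=[s,s+\ell(s)]$, on which $\ell\ge\ell(s)$.
\end{proof}

Where $\Phi'$ is small, $E$ is nearly constant on the relevant part of
$\gamma$, and this produces cancellation. We shall use the function
\begin{equation}\label{eq:phase}
 \varphi(y)=2\arctan y+\frac{2y}{1+y^2}=\int_0^y\frac{4\dd u}{(1+u^2)^2},
 \qquad\varphi(\infty)=\pi.
\end{equation}

\begin{proposition}\label{prop:inactive}
For $F\in\M$ and $0<\eps\le1$,
\[
 \int_{\{\kappa\le\eps\}}|F(s)|^2\dd s\le C\sqrt\eps\,\norm F^2.
\]
\end{proposition}

\begin{proof}
Write $q=\Phi'(1)=4a+\sum_j4\lambda_j(1+\lambda_j^2)^{-2}$. Direct evaluation
gives
\[
 E(\pm i)=\exp\Bigl(\pm i\Bigl(4a+\sum_j\varphi(\lambda_j)\Bigr)\Bigr).
\]
The distance from $\varphi(\lambda)$ to $\{0,\pi\}$ is at most
$\min\{4\lambda,\frac43\lambda^{-3}\}\le16\lambda(1+\lambda^2)^{-2}$. Hence one
sign $\sigma\in\{1,-1\}$ satisfies $|E(\pm i)-\sigma|\le4q$. Next,
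\[
 \frac{E'(z)}{E(z)}
 =-(1+z^2)\int\frac{\dd\mu(\lambda)}{(1+\lambda^2)(\lambda^2-z^2)},
\]
so \eqref{eq:on-gamma} gives $|E'|\le Cq(\xi^{-2}+\xi^2)$ on $\gamma$.
Integrating from $\pm i$ along each half of $\gamma$, we find
\[
 |E-\sigma|\le\min\{2,Cq(|\xi|^{-1}+|\xi|^3)\}
 \le Cq^{1/4}|\xi|^{-1/4}(1+|\xi|).
\]
Closing the contour to the left shows that $\int_\gamma e^zG(z)\dd z=0$. We may
therefore replace $E$ by $E-\sigma$ in \eqref{eq:contour} when $n=0$ and $t=1$.
The Cauchy--Schwarz inequality and rescaling now give
\[
 r|F(\tau(r))|^2\le C\Phi'(r)^{1/2}
 \int_\R|r\xi|^{1/4}e^{-r|\xi|/2}G^*(\xi)^2\dd\xi .
\]
Integrate this against $\dd r/r$ over $\{\Phi'\le\eps\}$, where $\tau'\le2$.
\end{proof}

\section{Functions localized at active times}

The necessity of thickness requires test functions. Where $\Phi'$ is large, we
project a wave packet onto $\M$. At the remaining active times we use a
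Takenaka--Malmquist function.

\begin{proposition}\label{prop:packet}
For each $\eps>0$ there is $L>0$ with the following property. For every
$s\in\A$, some $F\in\M$ with $\norm F=1$ satisfies
\[
 \int_{(0,\infty)\setminus W(s,L)}|F|^2\le\eps.
\]
\end{proposition}

\begin{proof}
Let $Q=Q(\eps)\ge8$ be large. By Lemma~\ref{lem:gap}, it is enough to treat
$s\in\A_Q$. Rescale so that $s=\tau(1)$, and put $q=\Phi'(1)$.

\emph{Case 1: $q\ge Q$.} Fix a Schwartz function $g_0$ of norm one whose
Fourier transform $\chi(\xi)=\int e^{-i\xi t}g_0(t)\dd t$ is supported in
$[1/4,1/2]$. Put $g=g_0(\cdot-\Phi(1))$. The orthogonal decomposition
$L^2(i\R)=H^2(\C_-)\oplus\Lap\M\oplus\Theta H^2(\C_+)$ gives
\[
 \operatorname{dist}(g,\M)^2=\int_{-\infty}^0|g|^2+\int_0^\infty|h|^2,
 \qquad h(t)=\frac1{2\pi}\int\chi(\xi)\frac{e^{i\xi t}}{E(i\xi)}\dd\xi.
\]
The first integral is at most $C/Q$, because $\Phi(1)\ge q/2$. The logarithmic
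derivative of $\xi\mapsto e^{i\xi t}/E(i\xi)$ is $i(t+v(\xi))$, where
\[
 v(\xi)=\int\Bigl(\frac1{\lambda^2+\xi^2}-\frac1{\lambda^2+1}\Bigr)\dd\mu(\lambda).
\]
On $[1/4,1/2]$ we have $v\ge3q/8$ and $|v'|\le Cq$. One integration by parts
gives $|h(t)|\le C/(t+q)$ for $t>0$. Thus
$\operatorname{dist}(g,\M)^2\le C/Q$.

By \eqref{eq:doubling}, $\tau(1)-\tau(1/2)\ge3Q/8$. So $\ell\ge1/2$ on
$[s-Q/4,s+Q/4]$, and this interval lies in $W(s,Q)$. The integral of $|g|^2$
outside it is at most $C/Q$. If $Q$ is large enough, the normalized projection
of $g$ onto $\M$ has the required property. We now fix such a $Q$.

\emph{Case 2: $q<Q$ and $\lambda_j=1$ for some $j$.} Let $\Theta_1$ be the
finite subproduct of $\Theta$ formed from the zeros larger than $1$, and let
$\mu_1=\mu|_{(1,\infty)}$. Define
\[
 \Lap F(z)=\frac{\sqrt2\,\Theta_1(z)}{z+1}.
\]
Then $\norm F=1$, and $F\in\M$ because $\Theta_1(z)(z-1)/(z+1)$ divides
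$\Theta$.

We first estimate the right tail. On the line $\Re z=-1/2$,
Lemma~\ref{lem:modulus} gives
\[
 2\log|\Theta_1(z)|\le\int\frac{\dd\mu_1(\lambda)}{\lambda^2-1/4}
 \le\Phi(1)+2q.
\]
Plancherel's theorem on this line yields
$\int e^t|F(t)|^2\dd t\le2e^{\Phi(1)+2Q}$. Therefore
\begin{equation}\label{eq:right}
 \int_{s+L}^\infty|F|^2\le2e^{2Q-L},\qquad\text{and}\qquad
 [s,s+L]\subset W(s,L).
\end{equation}

For the left tail, let $0<\delta\le1/(2Q)$ and
$t_\delta=\int(\lambda^2+\delta^{-2})^{-1}\dd\mu_1(\lambda)$. Since
$\mu([0,1])\le2q$, we have
$\tau(\delta)\le t_\delta+\delta+2Q\delta^2\le t_\delta+2\delta$. The function
\[
 F_\delta(t)=\frac1{2\pi i}\int_{-i/\delta}^{i/\delta}e^{zt}\Lap F(z)\dd z
\]
satisfies $\norm{F-F_\delta}^2\le\delta$. Move its path of integration to the
right half of the circle $|z|=1/\delta$. There
$|\Theta_1(z)|\le e^{-t_\delta\Re z}$ by Lemma~\ref{lem:modulus}, so
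\[
 |F_\delta(t)|\le\int_{-\pi/2}^{\pi/2}e^{(t-t_\delta)(\cos\alpha)/\delta}\dd\alpha
 \le\frac C{1+|t-t_\delta|/\delta},\qquad t\le t_\delta+2\delta.
\]
Together with \eqref{eq:drho} and \eqref{eq:doubling}, this shows that
\begin{equation}\label{eq:left}
 \int_0^{\tau(\delta)}|F|^2\le C\delta,\qquad
 d(\tau(\delta),s)\le(1+Q)\delta^{-4}.
\end{equation}
In view of \eqref{eq:right} and \eqref{eq:left}, it remains to choose $\delta$
small and then $L$ large, both depending only on $\eps$.
\end{proof}

\section{A sampling theorem for the exponential model}

We can now determine the diffuse measures that sample $\M$. From here on,
constants may depend on $\mu$ and $\nu$, but not on $F$. We use the cells
$\Delta_m=\rho^{-1}([m,m+1))$, $m\in\mathbb Z$.

\subsection{The upper estimate and necessity}

\begin{proposition}\label{prop:necessity}
Let $\nu$ be diffuse. Then $\int|F|^2\dd\nu\le C\norm F^2$ on $\M$. If also
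$\int|F|^2\dd\nu\ge c\norm F^2$ on $\M$ for some $c>0$, then $\nu$ is
$\theta$-thick.
\end{proposition}

\begin{proof}
By \eqref{eq:carleson}, there is $m_1$ such that
$\nu(\Delta_m)\le C|\Delta_m|$ for $m\ge m_1$. Partition $[0,\infty)$ into
these cells and one initial interval. On each piece $\Delta$,
\eqref{eq:sobolev} and \eqref{eq:slow} give
\[
 \int_\Delta|F|^2\dd\nu\le C\int_\Delta|F|\bigl(|F|+|F'|+\ell|F'|\bigr).
\]
Recall that $D$ is bounded. By Theorem~\ref{thm:bernstein}, every union $X$ of
pieces satisfies
\begin{equation}\label{eq:upper}
 \int_X|F|^2\dd\nu\le C\norm F_{L^2(X)}\norm F .
\end{equation}
The choice $X=[0,\infty)$ proves the first assertion.

For the second, take $L$ and $F$ from Proposition~\ref{prop:packet}, with
$s\in\A$ so large that $W(s,L)$ misses the initial interval. Apply
\eqref{eq:upper} to the pieces disjoint from $W(s,L)$, and apply the pointwise
bound of Theorem~\ref{thm:bernstein} on the other pieces. This gives
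\[
 c\le C\sqrt\eps+Ce^{L+1}\frac{\nu(W(s,L+1))}{\ell(s)},
\]
with $C$ independent of $\eps$ and $s$. Choose $\eps$ so that
$C\sqrt\eps\le c/2$.
\end{proof}

\subsection{The lower estimate with a compact remainder}

\begin{proposition}\label{prop:lower}
If $\nu$ is diffuse and $\theta$-thick, there are $C,S>0$ such that
\[
 \norm F^2\le C\int|F|^2\dd\nu+2\int_0^S|F(s)|^2\dd s,\qquad F\in\M.
\]
\end{proposition}

\begin{proof}
Let $\norm F=1$. By Lemma~\ref{lem:gap} with $Q=1$ and
Proposition~\ref{prop:inactive}, there is an absolute constant $L_0$ such that
the integral of $|F|^2$ over $\{d(s,\A)>L_0\}$ is at most $1/4$. Call $m$
\emph{relevant} if $d(\Delta_m,\A)\le L_0$. With $L$ as in the definition of
thickness, let
\[
 \Delta_m^*=\rho^{-1}([m-L-L_0,\,m+1+L+L_0]).
\]
No point lies in more than $P=2(L+L_0)+2$ of these intervals. For large
relevant $m$, thickness and \eqref{eq:carleson} give
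$\nu(\Delta_m^*)\asymp|\Delta_m^*|$.

By Theorem~\ref{thm:bernstein}, the function
\[
 h=\sum_{n\ge0}\frac{\ell^{2n}|F^{(n)}|^2}{64^n(n!)^2}
\]
has integral at most an absolute constant $C_0$. Call $m$ \emph{good} if
$\int_{\Delta_m^*}h\le4PC_0\int_{\Delta_m}|F|^2$. The cells that are not good
carry at most $1/4$ of $\int|F|^2$. So the cells that are both good and
relevant carry at least $1/2$.

Let $\psi_m:[0,1]\to\Delta_m^*$ be the increasing affine bijection. If $m$ is
good, then \eqref{eq:slow} shows that the $L^2$ normalization of
$F\circ\psi_m$ belongs to
\[
 \mathcal F=\{f\in C^\infty[0,1]:\norm f_2=1,\
 \norm{f^{(n)}}_2\le M^{n+1}n!\text{ for all }n\},
\]
where $M$ depends only on $L$. This set is compact in $C[0,1]$. Each of its
elements is analytic near $[0,1]$ and hence has finitely many zeros there.

Define $\nu_m(X)=\nu(\psi_m(X))/|\Delta_m^*|$ for Borel sets $X\subset[0,1]$.
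We claim that there are $m_0$ and $c>0$ such that
\[
 \int|f|^2\dd\nu_m\ge c\qquad
 \text{for all $f\in\mathcal F$ and all relevant }m\ge m_0.
\]
If not, there are relevant indices $m_i\to\infty$ and $f_i\in\mathcal F$ with
$\int|f_i|^2\dd\nu_{m_i}\to0$. Along a subsequence, $f_i\to f\in\mathcal F$
uniformly and $\nu_{m_i}$ converges weakly to a nonzero measure $\nu_\infty$.
The map $\psi_m$ sends an interval of length $\eps$ into one of the form
$[s,s+C\eps\ell(s)]$, so diffuseness implies that $\nu_\infty$ has no atoms.
This contradicts $\int|f|^2\dd\nu_\infty=0$ and proves the claim.

For good relevant $m\ge m_0$ we now have
$c\int_{\Delta_m}|F|^2\le\int_{\Delta_m^*}|F|^2\dd\nu$. Summing over $m$ gives
the assertion with $S=\rho^{-1}(m_0)$.
\end{proof}

\subsection{Uniqueness}

Functions in $\M$ may decay exponentially, and Jensen's formula applied to $F$
itself gives too weak a bound on its real zeros. We first remove the fast
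exponentials by Rolle's theorem. The number removed is chosen in the manner of
the central index of Wiman--Valiron theory.

In this subsection a finite sequence $(\lambda_j)$ is continued by zeros. The
numbers
\[
 \beta_n=\lambda_n+\frac1n\Bigl(a+\sum_{j>n}\lambda_j\Bigr)
\]
are positive and nonincreasing.

\begin{lemma}\label{lem:zeros}
Let $0\ne F\in\M$. There are infinitely many $n$ such that, for every $S>0$,
the function $F$ has at most $n+66\beta_nS$ distinct zeros in $[0,S]$.
\end{lemma}

\begin{proof}
Passing to the real or imaginary part, we may assume that $F$ is real on $\R$.
Let $P_n(z)=\prod_{j\le n}(z+\lambda_j)$ and $F_n=P_n(D)F$. The function
$P_n\Lap F$ is holomorphic for $|z|>\lambda_{n+1}$, so \eqref{eq:inversion}
gives
\[
 F_n(0)=\frac1{2\pi i}\int_{|z|=2\beta_n}P_n(z)\Lap F(z)\dd z.
\]
On this circle, $|z\pm\lambda_j|\le3\beta_j$ for $j\le n$, and
\[
 \Bigl|e^{-2a/z}\prod_{j>n}\frac{z-\lambda_j}{z+\lambda_j}\Bigr|
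 \le\exp\Bigl(\frac{a+2\sum_{j>n}\lambda_j}{\beta_n}\Bigr)\le e^{2n}.
\]
The pointwise estimates in $H^2(\C_\pm)$ give
$|\Lap F(z)|\le\norm F\,|\Re z|^{-1/2}\max\{1,|\Theta(z)|\}$. It follows that
$|F_n(0)|\le C\norm F(3e^2)^n\beta_1\cdots\beta_n$. Since $3e^2<23$,
\[
 c_n=\frac{|F_n(0)|}{23^n\beta_1\cdots\beta_n}\longrightarrow0.
\]
Hence $c_n=\max_{k\ge n}c_k$ for infinitely many $n$. Fix such an $n$. Using
$F_k'=F_{k+1}-\lambda_{k+1}F_k$ and induction on $m$, we obtain
\[
 |F_k^{(m)}(0)|\le(24\beta_n)^m(23\beta_n)^{k-n}|F_n(0)|,
 \qquad k\ge n,\ m\ge0.
\]
Thus $|F_n(w)|\le|F_n(0)|e^{24\beta_n|w|}$ for $w\in\C$.

If $F_n\not\equiv0$, Jensen's formula on $|w|=eS$ shows that $F_n$ has at most
$24e\beta_nS\le66\beta_nS$ zeros in $[0,S]$. If $F_n\equiv0$, the last nonzero
$F_k$ is a multiple of an exponential and has no zeros. By Rolle's theorem
applied to $e^{\lambda_{k+1}s}F_k(s)$, passing from $F_k$ to $F_{k+1}$ lowers
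the number of distinct zeros in $[0,S]$ by at most one. The assertion follows
in both cases.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\nu$ be diffuse and $\theta$-thick. If $F\in\M$ and $\int|F|^2\dd\nu=0$,
then $F=0$.
\end{proposition}

\begin{proof}
Let $L$ be as in the definition of thickness. Put $t_1=\min\A$, and let
$t_{i+1}$ be the first active time with $\rho(t_{i+1})\ge\rho(t_i)+3L$. The
windows $W(t_i,L)$ are disjoint, and every active time is within distance
$3L$ of some $t_i$. Diffuseness gives $\nu(\{t\})=o(\ell(t))$. By thickness,
the number of points of $\operatorname{supp}\nu$ in $W(t_i,L)$, which may be
infinite, tends to infinity with $i$. All these points are zeros of $F$.

Let $r=1/\beta_n$, and let $p_n$ be the number of $i$ with $t_i\le\tau(r)$. The
function \eqref{eq:phase} is increasing and satisfies $\varphi(y)\ge y$ on
$[0,1]$. Since $\lambda_nr\le1$,
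\[
 \int_0^r\Phi'(u)\frac{\dd u}u=4ar+\sum_j\varphi(\lambda_jr)
 \ge r\Bigl(a+n\lambda_n+\sum_{j>n}\lambda_j\Bigr)=n.
\]
By \eqref{eq:drho} and Lemma~\ref{lem:gap} with $Q=1$, the same integral equals
\[
 \int_0^{\tau(r)}\frac{\kappa}{1+\kappa}\dd\rho
 \le8e^{3L/2}\sum_i\int_0^{\tau(r)}e^{-d(s,t_i)/2}\dd\rho(s)\le C(p_n+1).
\]
So $p_n\ge cn$ for large $n$. Each summand in \eqref{eq:scale} is at most $r$,
and therefore
\[
 \tau(r)\le r+nr+2r^2\Bigl(a+\sum_{j>n}\lambda_j\Bigr)\le\frac{4n}{\beta_n}.
\]
By \eqref{eq:slow}, the first $p_n$ windows lie in $[0,4e^Ln/\beta_n]$. The
number of zeros of $F$ in this interval, divided by $n$, thus tends to
infinity. Lemma~\ref{lem:zeros} forces $F=0$.
\end{proof}

\subsection{The characterization}

We use Peetre's lemma \cite[Lemma~3]{Pee61} in the following form. If $B$ is a
bounded injective operator between Hilbert spaces, $K$ is compact, and
$\norm x\le C\norm{Bx}+\norm{Kx}$ for all $x$, then $B$ is bounded below.

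\begin{theorem}\label{thm:sampling}
A diffuse measure $\nu$ satisfies $\int|F|^2\dd\nu\asymp\norm F^2$ on $\M$ if
and only if it is $\theta$-thick.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:necessity} gives the upper bound and the necessity. If
$\nu$ is $\theta$-thick, the embedding $\M\to L^2(\nu)$ is injective by
Proposition~\ref{prop:unique}. The restriction $\M\to L^2(0,S)$ is compact
because $D$ is bounded. Proposition~\ref{prop:lower} and Peetre's lemma give
the lower bound.
\end{proof}

\section{Thick sampling of model orbits and explicit criteria}

We return to the operator $T$ on $K_\theta$. Applied to the integers,
Theorem~\ref{thm:sampling} identifies $\M$ with $K_\theta$. A second
application then gives the main theorem.

\begin{proposition}\label{prop:model}
The map $\mathcal RF=\sum_{n\ge0}F(n)z^n$ is an isomorphism of $\M$ onto
$K_\theta$, and
\[
 F(s)=\ip{\mathcal RF}{T^sk_0},\qquad F\in\M,\ s\ge0.
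\]
\end{proposition}

\begin{proof}
Counting measure on $\Nzero$ is diffuse and $\theta$-thick, so
$\mathcal R:\M\to H^2$ is bounded and bounded below. Since
$\mathcal Re^D=M_z^*\mathcal R$, its range $X$ is a closed $M_z^*$-invariant
subspace.

Let $U$ be right translation by $1$ on $L^2(0,\infty)$. For an inner function
$v$ on the disk, $v(U)$ acts on Laplace transforms as multiplication by the
inner function $V(z)=v(e^{-z})$. The identity
$\mathcal Rp(U)^*=M_p^*\mathcal R$ holds on $\M$ for polynomials $p$. Taking
weak limits along the Fej\'er means of $v$ extends it to $p=v$. Hence
\[
 X\subset K_v\iff\M\subset\ker v(U)^*\iff\Theta\text{ divides }V.
\]
The last condition holds exactly when $\theta$ divides $v$. Indeed, the order
of $V$ at $\lambda_j$ equals that of $v$ at $e^{-\lambda_j}$. Moreover,
\[
 \liminf_{x\downarrow0}x\log\frac1{|V(x)|}
 =\liminf_{w\uparrow1}(1-w)\log\frac1{|v(w)|},
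\]
and on each side divisibility by the singular factor means that this number
is at least $2a$. Taking $v=\theta$ gives $X\subset K_\theta$. By Beurling's
theorem, $X=K_v$ for some inner $v$. Then $\theta$ divides $v$, so
$X=K_\theta$.

We have $T^*=\mathcal Re^D\mathcal R^{-1}$, and $\sigma(D)$ is real. Therefore
$(T^s)^*=\mathcal Re^{sD}\mathcal R^{-1}$. Apply this to $\mathcal RF$ and
evaluate at $z=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta$ be as in \eqref{eq:theta}, and let
$\mathsf S=(s_k)_{k\in I}\subset[0,\infty)$ be a diffuse multisequence. Then
$\{T^{s_k}k_0:k\in I\}$ satisfies the upper frame inequality, and it is a frame
for $K_\theta$ if and only if $\mathsf S$ is $\theta$-thick. More generally, a
diffuse measure $\nu$ satisfies
\[
 \int|\ip f{T^sk_0}|^2\dd\nu(s)\asymp\norm f^2,\qquad f\in K_\theta,
\]
if and only if it is $\theta$-thick.
\end{theorem}

\begin{proof}
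Use Proposition~\ref{prop:model} to transfer Proposition~\ref{prop:necessity}
and Theorem~\ref{thm:sampling} to $K_\theta$.
\end{proof}

In many cases the criterion can be stated without reference to active times.

\begin{lemma}\label{lem:forward}
A multisequence is $\theta$-thick whenever there are $C,c>0$ with
\begin{equation}\label{eq:forward}
 \#\{k:s_k\in[N,N+C\ell(N)]\}\ge c\,\ell(N)\qquad\text{for all large }N.
\end{equation}
The converse holds if $\liminf_{r\to\infty}\Phi'(r)>0$.
\end{lemma}

\begin{proof}
The first statement follows from $[N,N+C\ell(N)]\subset W(N,C)$. Under the
additional hypothesis, Lemma~\ref{lem:gap} gives $L_1$ with $d(s,\A)\le L_1$
for all large $s$. For large $N$, the interval with left endpoint $N$ and
$d$-length $2(L+L_1)$ then contains a window $W(s,L)$ with $s\in\A$. Now use
\eqref{eq:slow}.
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $\mathsf S$ be diffuse, and write $n(X)=\#\{k:s_k\in X\}$.
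\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a>0$, then $\ell(N)\sim\sqrt{N/(2a)}$. For any choice of the zeros,
$\{T^{s_k}k_0\}$ is a frame if and only if \eqref{eq:kummer} holds.
\item If $a=0$ and $\lambda_j\asymp j^{-p}$ with $p>1$, then
$\ell(N)\asymp N^\beta$, where $\beta=p/(p+1)$. The family is a frame if and
only if, for some $C,c>0$,
\[
 n([N,N+CN^\beta])\ge cN^\beta\qquad\text{for all large }N.
\]
\item If $a=0$ and $\sup_{x>0}\#\{j:x\le\lambda_j\le2x\}<\infty$, then
$\ell(N)\asymp N$. The family is a frame if and only if, for some $C,c>0$,
\[
 n([0,C/\lambda_j])\ge c/\lambda_j\qquad\text{for all large }j.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\Phi(r)/r^2\to2a$ and $\Phi'(r)\ge4ar$. In (b),
\[
 \Phi'(r)\asymp\sum_j\min\{\lambda_jr,(\lambda_jr)^{-3}\}\asymp r^{1/p}
\]
for large $r$, so $\tau(r)\asymp r^{1+1/p}$. Lemma~\ref{lem:forward} applies in
both cases.

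In (c), the same sum is bounded. Hence $\ell(s)\asymp s$ and
$d(s,t)\asymp|\log(s/t)|$. Lemma~\ref{lem:gap} with $Q>\sup\Phi'$ shows that
thickness needs to be tested only at the times $\tau(1/\lambda_j)$. It
therefore means that $n([1/(C\lambda_j),C/\lambda_j])\ge c/\lambda_j$ for some
$C,c>0$ and all large $j$. By \eqref{eq:carleson}, $n([0,x])=O(x)$, so the left
endpoint may be replaced by $0$ after a change of constants.
\end{proof}

By Proposition~\ref{prop:single} below, part (c) covers the Carleson and block
diagonal Carleson frames with positive spectrum. A remark in
\cite[Section~4]{BDC26} leaves open whether natural density can be replaced by
positive lower and finite upper density. Part (c) shows that it can for diffuse
times. It also shows that positive lower density is not necessary in general.
If $\lambda_j=2^{-j^2}$, the integers in $\bigcup_j[2^{j^2},2^{j^2+1}]$ have
lower density zero and still give a frame. In particular, the restriction to
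active times in \eqref{eq:thick} cannot be omitted.

The next example shows that diffuseness cannot be weakened to the upper bound
\eqref{eq:carleson}.

\begin{example}\label{ex:sharp}
Let $a>0$ and let the product in \eqref{eq:theta} be empty. Fix
$0<\beta<1/2$. For each $m\ge1$, repeat the time $m^{1/(1-\beta)}$ exactly
$\lceil m^{\beta/(1-\beta)}\rceil$ times. Near $N$, both the gaps and the
multiplicities are comparable to $N^\beta=o(\sqrt N)$. This multisequence is
diffuse and satisfies \eqref{eq:kummer}, so it gives a frame.

On the other hand, $1-\Theta\in\Lap\M$, because $1-\Theta\in H^2(\C_+)$ and
$1/\Theta-1\in H^2(\C_-)$. Termwise inversion shows that it is the transform of
\[
 F(s)=\sqrt{2a/s}\,J_1(\sqrt{8as}),
\]
where $J_1$ is the Bessel function of order one. The positive zeros $t_m$ of
$F$ satisfy $t_m\asymp m^2$ and $t_{m+1}-t_m\asymp m$. Repeat $t_m$ exactly $m$
times. The resulting multisequence satisfies both \eqref{eq:kummer} and
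\eqref{eq:carleson}, yet every sampled vector is orthogonal to
$\mathcal RF\ne0$.
\end{example}

\section{Other operators and generators}\label{sec:other}

It remains to remove the reference to a model. Suppose that
$\{A^ng_i:n\ge0,\ 1\le i\le m\}$ is a frame for $\mathcal H$. The kernel of its
synthesis operator on $H^2(\C^m)$ is shift-invariant. On the orthogonal
complement $\mathcal N$ of this kernel, the synthesis operator is an
isomorphism. It intertwines the compressed shift with $A$ and sends
$P_{\mathcal N}e_i$ to $g_i$; see \cite{CHP20} and
\cite[Proposition~2.1]{KMM26}.

\begin{proposition}\label{prop:single}
Let $\dim\mathcal H=\infty$ and $\sigma(A)\subset(0,\infty)$, and let
$\{A^ng\}_{n\ge0}$ be a frame. Then $\mathcal N=K_\theta$ with $\theta$ of the
form \eqref{eq:theta}. For diffuse $\mathsf S$, the family $\{A^{s_k}g\}$ is a
frame if and only if $\mathsf S$ is $\theta$-thick.
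\end{proposition}

\begin{proof}
Since $A$ is invertible, $\mathcal N\ne H^2$, and so $\mathcal N=K_\theta$ for
an inner function $\theta$. By the Liv\v sic--Moeller theorem, the zeros of
$\theta$ and the support of its singular measure lie in $\sigma(A)$. Hence
$\theta$ has the form \eqref{eq:theta} up to a unimodular constant.
Similarities preserve frames and real powers, so Theorem~\ref{thm:main}
applies.
\end{proof}

The same result holds for spectrum in any ray $\zeta\cdot(0,\infty)$ with
$|\zeta|=1$, since $(\zeta A)^s$ is a unimodular multiple of $A^s$.

Finally, the atom of \cite{KM26} is the most demanding case, even when several
generators are allowed.

\begin{proposition}
Let $\mathsf S$ have boundedly many terms in each unit interval. The following
are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathsf S$ satisfies \eqref{eq:kummer};
\item whenever $\sigma(A)\subset(0,\infty)$ and
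$\{A^ng_i:n\ge0,\ 1\le i\le m\}$ is a frame for an infinite-dimensional space,
so is $\{A^{s_k}g_i:k\in I,\ 1\le i\le m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Corollary~\ref{cor:explicit}(a) shows that (ii) implies (i).

Assume (i). We first check that $\mathsf S$ is $\theta$-thick for every
$\theta$ of the form \eqref{eq:theta}. From $\tau(r)\le r+\norm\mu r^2$ we get
$\sqrt N\lesssim\ell(N)\le N$ for large $N$. Let $C$ be the constant in
\eqref{eq:kummer} and put $u=\max\{\ell(N),2C\sqrt N\}\asymp\ell(N)$. For large
$N$, the interval $[N,N+u]\subset[N,2N]$ contains at least $u/(4C\sqrt N)$
disjoint windows of the type in \eqref{eq:kummer}. Hence \eqref{eq:forward}
holds.

Now let $A$ be as in (ii), realized on $\mathcal N$. By the Beurling--Lax
theorem, $\mathcal N^\perp$ is the range of a matrix inner function $\Xi$. The
matrix form of the Liv\v sic--Moeller theorem
\cite[Chapter~VI, Theorem~4.1]{SNF10} says that $\Xi$ is invertible at the
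points of the disk outside $\sigma(A)$, and that it extends analytically across
the part of the circle outside $\sigma(A)$. So $\Xi$ is square. The inner
function $\theta=\det\Xi$ satisfies $\theta H^2(\C^m)\subset\Xi H^2(\C^m)$,
which gives $\mathcal N\subset K_\theta^m$. It follows that $\theta$ has the
form \eqref{eq:theta} up to a constant.

The operator $A^*$ is the restriction of $T^*\oplus\dots\oplus T^*$ to
$\mathcal N$. The same is true of its real powers, since $z^s$ is a uniform
limit of polynomials near any compact interval of $(0,\infty)$. Thus
$\ip f{A^sg_i}=\ip{f_i}{T^sk_0}$ for $f=(f_1,\dots,f_m)\in\mathcal N$. Apply
Theorem~\ref{thm:main} to each coordinate and sum over $i$.
\end{proof}

\section{Conclusion}

For a singly generated dynamical frame with spectrum in a ray, the function
$\Phi$ determines all diffuse sets of sampling times that preserve the frame
property. The square-root windows of the atomic model and the macroscopic
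windows of Carleson frames are the two extremes of one criterion, and all
intermediate power scales occur. We have not treated spectra that occupy
several rays, or times that cluster on the scale $\ell$. In the latter case,
Example~\ref{ex:sharp} shows that thickness is no longer sufficient.

\end{document}
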